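\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Hameo}{\mathrm{Hameo}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ru}{\mathrm{Ru}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Infinite Ruelle invariant and non-simplicity of almost Lipschitz Hamiltonian groups in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Banyaga's simplicity theorem fails in every dimension once Hamiltonian vector fields are allowed to be slightly rougher than Lipschitz. On any symplectic manifold, the group of time-one maps of such vector fields surjects onto $\R$ by a homomorphism that vanishes on all smooth Hamiltonian diffeomorphisms. This holds for moduli of continuity arbitrarily close to Lipschitz, and for the Besov classes $B^1_{\infty,q}$ with $2<q<\infty$. The homomorphism records the growth of the Ruelle invariant along a regularization of the Hamiltonian. The main step is a rigidity theorem showing that this growth depends only on the time-one map.
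\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hamiltonian homeomorphisms beyond surfaces}

Let $(M^{2n},\omega)$ be a symplectic manifold without boundary, and let $\Ham_{\mathrm c}(M,\omega)$ be its group of compactly supported Hamiltonian diffeomorphisms. Banyaga \cite{Ba} proved that this group is simple if $M$ is closed and connected.

On surfaces, the corresponding statements for homeomorphisms are false \cite{CGHS,CGHMSS1}. Even the group $\Hameo$ of Oh and M\"uller \cite{OM}, whose elements have Hamiltonians, is not simple on the two-sphere. This was proved by Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CGHMSS2}. They found a hameomorphism whose Ruelle invariant is, in a suitable sense, infinite, and showed that it is not a product of commutators.

Their tool, the link spectral invariants, is two-dimensional. The Ruelle invariant, however, makes sense in every dimension \cite{Ru,BG}.

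\begin{que}\label{que:main}
Does an infinite Ruelle invariant obstruct simplicity for groups of Hamiltonian homeomorphisms in dimension four and above?
\end{que}

Such an obstruction has to use the symplectic form. By Fathi's theorem \cite{Fa}, in dimension at least three the volume-preserving homeomorphisms isotopic to the identity with zero mass flow form a simple group.

We answer the question positively for the flows of the following classes of compactly supported Hamiltonians. The conditions are read in charts and are required to hold uniformly in time.
\begin{itemize}
\item The class $\cL$: the differential $dH_t$ has modulus of continuity $o(r\log\log\frac1r)$.
\item The class $\cL_\ell$: we have $|dH_t(x)-dH_t(y)|\le C2^{-j}\ell(j)$ whenever $|x-y|\le 2^{-j}$. Here $\ell$ is a \emph{gauge}, meaning an unbounded non-decreasing function $\N\to[1,\infty)$ with $\ell(j+1)\le2\ell(j)$ and $\ell(j)=o(\log j)$.
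\item The class $\cB_q$, for $2<q<\infty$: the differential $dH_t$ is bounded in the Besov space $B^1_{\infty,q}$, that is,
\[
\sum_j\Big(2^j\sup_{x,\ |y|\le2^{-j}}|dH_t(x+y)+dH_t(x-y)-2dH_t(x)|\Big)^q\le C.
\]
\end{itemize}
A gauge may grow as slowly as one likes, and $\cL$ is the union of the $\cL_\ell$. In each class the vector fields are log-Lipschitz, so Hamilton's equations have unique solutions. If $\cC$ is one of these classes, the time-one maps form a group $\Ham_\cC(M,\omega)$, and
\[
\Ham_{\mathrm c}(M,\omega)\subset\Ham_\cC(M,\omega)\subset\Hameo(M,\omega).
\]

\begin{thm}\label{thm:main}
Let $(M,\omega)$ be any symplectic manifold of positive dimension, and let $\cC$ be one of $\cL$, $\cL_\ell$, $\cB_q$. There is a surjective homomorphism
\[
\Ham_\cC(M,\omega)\to\R
\]
that vanishes on $\Ham_{\mathrm c}(M,\omega)$. In particular, $\Ham_\cC(M,\omega)$ is neither perfect nor simple.
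\end{thm}

The theorem applies, for example, to $\mathbb{CP}^n$, to tori and to balls. Since the homomorphism vanishes on smooth maps, it is not a multiple of the Calabi homomorphism.

\subsection{The asymptotics of the Ruelle invariant}

The Ruelle invariant $\Ru(F)$ of a smooth Hamiltonian $F$ is the integral over $M$ of the rotation of its linearized flow. A Hamiltonian $H\in\cC$ need not have a linearized flow. We therefore smooth $H$ at scale $2^{-j}$, obtaining a \emph{regularization} $(H^j)$ in the sense of Definition~\ref{def:reg}, and put
\[
\Ru_k(H)=\frac1k\sum_{k<j\le2k}\Ru(H^j).
\]
A priori this sequence depends on the Hamiltonian and on its regularization. The next theorem limits that dependence. Set
\[
e_k=1\quad\text{for $\cL$ and $\cL_\ell$},\qquad
e_k=\frac{k^\gamma}{\log(k+1)}\quad\text{for $\cB_q$, where }\gamma=\frac12-\frac1q.
\]

\begin{thm}\label{thm:asymp}
Let $H\in\cC$ and suppose that $\phi^1_H\in\Ham_{\mathrm c}(M,\omega)$. Then $\Ru_k(H)=O(e_k)$ for every $\cC$-regularization of $H$.
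\end{thm}

No smoothness is assumed of the maps $\phi_H^t$ with $0<t<1$. The theorem plays the role that the bounded subleading asymptotics of link spectral invariants play in \cite{CGHMSS2}.

\subsection{Themes of the proofs and earlier work}

The algebraic outline comes from \cite{CGHMSS2}. A sequence of quasimorphisms with bounded defects gives a homomorphism to sequences modulo small ones, and one then looks for an element with large Ruelle invariant. What has to be replaced is the $C^0$ continuity of link invariants.

Suppose that $\phi^1_H=\id$. Then $\phi^1_{H^j}$ is $C^0$-small, but this alone says nothing about its Ruelle invariant. We prove that very close to \emph{every} point there is a point whose linearized orbit has bounded rotation. This is the symplectic input. It is a variant of the persistence of local Floer homology \cite{Gi}, and we derive it from the finite-dimensional reduction of Amann, Conley and Zehnder \cite{AZ,CZ}.

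These special points might form a set of tiny measure. The regularity assumption lets us pass from them to typical points, because the Hessian of $H^j$ varies little over the distances involved. For $\cL$ this is true at most points and most scales, as in quantitative differentiation \cite{Do}. For $\cB_q$ the gain is smaller, and we combine it with an estimate of the same kind as the log-H\"older continuity of the density of states \cite{CS}.

\subsection{Summary of what is and is not settled}

Theorem~\ref{thm:main} falls short of the higher-dimensional simplicity problem. It does not decide whether $\Hameo(M,\omega)$, or the $C^0$ closure of $\Ham_{\mathrm c}(M,\omega)$, is simple when $\dim M\ge4$. It does show that any proof of perfectness for those groups must lose regularity. Indeed, for every gauge $\ell$ our construction gives an element of $\Ham_{\cL_\ell}$ that is not a product of commutators in the larger group $\Ham_\cL$.

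We make no claim about Lipschitz vector fields, for which the sequence $\Ru_k$ is always bounded, or about the Zygmund class $q=\infty$, for which our estimates are not strong enough.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines regularizations and the Ruelle invariant. Section~\ref{sec:rigid} finds the points of bounded rotation, and Section~\ref{sec:asymp} deduces Theorem~\ref{thm:asymp}. In Section~\ref{sec:nonsimple} we construct Hamiltonians with large Ruelle invariant and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Fix a compatible almost complex structure on $M$, the associated metric, and a Hermitian connection $\nabla$. We choose them to be standard near the closure of one Darboux ball $B$. Norms of linear maps are operator norms. Constants $C$ may change from line to line. They may depend on a given Hamiltonian and its regularization, but not on the indices $j,k$, on time, or on the point of $M$.

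\subsection{The groups}

A \emph{Hamiltonian} is a measurable function $H:[0,1]\times M\to\R$ such that the $H_t$ are supported in one compact set $\Omega$ and bounded in $C^1$. It is \emph{regular} if the $H_t$ are bounded in $C^m$ for every $m$. It is \emph{log-Lipschitz} if the $dH_t$ have a common modulus of continuity $Cr\log\frac1r$ for small $r$. All our classes consist of log-Lipschitz Hamiltonians; see \cite[Ch.~2]{BCD} for the Besov case.

By Osgood's lemma \cite[Ch.~3]{BCD}, a log-Lipschitz Hamiltonian has a unique flow of homeomorphisms $\phi^t_H$. Moreover, if regular Hamiltonians with a common compact support converge to $H$ in $L^1([0,1],C^1)$, then their flows converge uniformly to $\phi_H^t$. Mollifying in time and space, we see that $\phi_H^1$ is a hameomorphism.

We write $H*F$ for the concatenation that runs $H$ and then $F$, each at double speed, and we put $\bar H_t=-H_{1-t}$. Their time-one maps are $\phi_F^1\phi_H^1$ and $(\phi_H^1)^{-1}$. Each class $\cC$ is stable under these operations, so $\Ham_\cC(M,\omega)$ is a group.

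\subsection{Regularizations}

\begin{defn}\label{def:reg}
A \emph{regularization} of $H$ is a sequence $(H^j)_{j\ge0}$ of regular Hamiltonians, supported in one compact set, such that
\[
\varepsilon_j:=\sup_t\|H_t-H^j_t\|_{C^1}\longrightarrow0.
\]
It is an \emph{$\cL_\ell$-regularization} if, for all $t,j,k$ and all $m\ge3$,
\begin{gather}
\varepsilon_j\le C2^{-j}\ell(j),\qquad \|H^j_t\|_{C^2}\le C\ell(j),\label{eq:L1}\\
\sum_{j\le k}4^{(2-m)j}\|H^j_t\|^2_{W^{m,2}}\le C_m\,\ell(k)^2.\label{eq:L2}
\end{gather}
It is an \emph{$\cL$-regularization} if this holds for some gauge. It is a \emph{$\cB_q$-regularization} if the increments $h^0=H^0$, $h^j=H^j-H^{j-1}$ satisfy
\begin{equation}\label{eq:B}
\|h^j_t\|_{C^m}\le2^{(m-2)j}\beta_j(t)\quad(m=1,2,3),\qquad \sum_j\beta_j(t)^q\le C.
\end{equation}
\end{defn}

These conditions are preserved by termwise concatenation and reversal. For $\cL$, note that the maximum of two gauges is a gauge. A constant sequence of regular Hamiltonians satisfies all the conditions.

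\begin{lem}\label{lem:reg}
A Hamiltonian belongs to $\cC$ if and only if it has a $\cC$-regularization.
\end{lem}

\begin{proof}
If \eqref{eq:L1} holds and $|x-y|\le2^{-j}$, then $|dH_t(x)-dH_t(y)|\le C(\varepsilon_j+2^{-j}\|H_t^j\|_{C^2})$, so $H\in\cL_\ell$. If \eqref{eq:B} holds, the second differences of $dH_t$ at scale $2^{-j}$ are at most $C2^{-j}\sum_i2^{-|i-j|}\beta_i(t)$, so $H\in\cB_q$.

Conversely, the classes are stable under multiplication by smooth functions and under changes of chart (see \cite{Tr} for Besov spaces). A partition of unity therefore reduces us to a compactly supported function $f=H_t$ on $\R^{2n}$. Choose a smooth $\eta$ with small support, integral one, and vanishing moments of orders one and two. Put $\eta_j(y)=2^{2nj}\eta(2^jy)$ and $H_t^j=f*\eta_j$, where $*$ now denotes convolution.

The kernel $\eta_j-\eta_{j-1}$ and its derivatives annihilate quadratic polynomials. Thus \eqref{eq:B} is the standard bound on the local means of a function in $B^2_{\infty,q}$ \cite{Tr}.

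In the case $\cL_\ell$, the bounds \eqref{eq:L1} follow from $\int\eta=1$ and $\int d\eta=0$. For $m\ge3$, the rapid decay of $\hat\eta$ gives
\[
\sum_{j\le k}|2^{-j}\xi|^{2m-4}|\hat\eta(2^{-j}\xi)|^2\le C_m\min(1,4^k|\xi|^{-2}).
\]
By Plancherel's theorem, the derivatives of order $m$ contribute to \eqref{eq:L2} at most
\[
C_m\int\min(|\xi|^2,4^k)\,|\xi|^2|\hat f(\xi)|^2d\xi
\le C_m4^k\sup_{|y|\le2^{-k}}\|df(\cdot+y)-df\|_{L^2}^2\le C_m\ell(k)^2.
\]
Derivatives of lower order are covered by the same estimate or by \eqref{eq:L1}.
\end{proof}

\subsection{The Ruelle invariant}

Let $\Phi$ be a path in $\Sp(2n)$ starting at the identity, and let $U(t)$ be the unitary factor in the polar decomposition of $\Phi(t)$. The \emph{rotation} $\theta(\Phi)$ is the change in a continuous argument of $\det_{\mathbb C}U(t)$. It is a function on the universal cover of $\Sp(2n)$, invariant under unitary conjugation. We use two classical properties \cite{BG,SZ}.
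\begin{enumerate}
\item[(R1)] It is a quasimorphism: $|\theta(\Phi\Psi)-\theta(\Phi)-\theta(\Psi)|\le C$.
\item[(R2)] If $1$ is not an eigenvalue of $\Phi(1)$, the Conley--Zehnder index satisfies $|\mu_{CZ}(\Phi)-\theta(\Phi)/\pi|\le C$, with the appropriate sign convention.
\end{enumerate}
These constants depend only on $n$, as do those in the next lemma.

\begin{lem}\label{lem:stab}
Let $A,A':[0,1]\to\mathfrak{sp}(2n)$ be integrable, with fundamental solutions $\Phi,\Phi'$. Put $\Lambda=\int|A|$ and $\delta=\int|A-A'|$. Then $|\theta(\Phi)|\le C(1+\Lambda)$, and for every $T\ge1$,
\[
|\theta(\Phi)-\theta(\Phi')|\le C\Big(1+\frac\Lambda T+e^{2T}\delta\Big).
\]
\end{lem}

\begin{proof}
For the first bound, cut $[0,1]$ into at most $1+\Lambda$ intervals on which $\int|A|\le1$, and use (R1).

For the second, cut $[0,1]$ into at most $1+(\Lambda+\delta)/T$ intervals $I$ with $\int_I(|A|+|A-A'|)\le T$. For $s\in[0,1]$, let $\Phi_s$ be the propagator of $A+s(A'-A)$ across $I$. Gronwall's inequality and Duhamel's formula give
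\[
|\Phi_s^{\pm1}|\le e^T,\qquad|\partial_s\Phi_s|\le e^T\int_I|A-A'|.
\]
The unitary factor of $\Phi_s$ has derivative at most $C|\Phi_s^{-1}||\partial_s\Phi_s|$. So the rotations of $A$ and $A'$ across $I$ differ by at most $Ce^{2T}\int_I|A-A'|$. Now sum over $I$. By (R1), each cut costs at most a constant.
\end{proof}

Let $F$ be a regular Hamiltonian. Its linearized flow along an orbit solves $\nabla_tv=A_Fv$, where
\[
A_Fv=\nabla_vX_F+\mathrm{Tor}(X_F,v).
\]
Thus $A_F(t,p)\in\mathfrak{sp}(T_pM)$, and $F\mapsto A_F$ is a linear differential operator of order two. In a parallel unitary frame along the orbit of $x$, the linearized flow is a path in $\Sp(2n)$. Let $\theta_F(x)$ be its rotation, which does not depend on the frame, and define
\[
\Ru(F)=\int_M\theta_F\,d\vol.
\]
We do not homogenize, since bounded errors will not matter. The number $\Ru(F)$ is unchanged by reparametrizing time. Parallel frames concatenate and $\phi_F^1$ preserves volume, so (R1) gives
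\begin{equation}\label{eq:defect}
|\Ru(F*F')-\Ru(F)-\Ru(F')|\le C\,\vol(\Omega)
\end{equation}
for all regular $F,F'$ supported in $\Omega$, with $C$ depending only on $n$.

\section{Points of bounded rotation}\label{sec:rigid}

This section contains the symplectic part of the argument. It only needs the Hamiltonian to be log-Lipschitz.

\begin{prop}\label{prop:select}
Let $H$ be log-Lipschitz with $\phi_H^1=\id$, and let $(H^j)$ be a regularization supported in $\Omega$. For all large $j$ and every $x\in\Omega$, there is $y\in M$ with
\[
|\theta_{H^j}(y)|\le C\qquad\text{and}\qquad d(x,y)\le C\,d\big(y,\phi^1_{H^j}(y)\big).
\]
\end{prop}

We will obtain $y$ as a fixed point of $\phi^1_{H^j}$ composed with the reflection through $x$. The following lemma controls its rotation. For Hamiltonians on $\R^{2n}$ we use the flat connection and write $\|K\|_*^2=\int_0^1\|K_t\|_{C^1}^2dt$.

\begin{lem}\label{lem:conley}
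Let $K$ be a log-Lipschitz Hamiltonian on $\R^{2n}$, and suppose that $\phi^1_K(y)=-y$ on a closed ball $D$ centered at $0$. There are $\epsilon,C>0$ such that, for every regular $K'$ with $\|K'-K\|_*<\epsilon$, the map $\phi^1_{K'}$ has a fixed point $y\in D$ with $|\theta_{K'}(y)|\le C$.
\end{lem}

The constant does not depend on the second derivatives of $K'$. We first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:select}]
By compactness it is enough to treat $x$ near a given point. Identify that point with the center $0$ of a Darboux ball $U\subset\R^{2n}$. Fix $i$ so large that, with $\psi^t=\phi^t_{H^i}$, the path $(\psi^t)^{-1}\phi_H^t(0)$ stays in $U$. Choose:
\begin{itemize}
\item a function $\chi\in C_c^\infty(U)$ equal to $1$ near this path;
\item a regular Hamiltonian $P$ on $\R^{2n}$ with $\phi_P^1=\psi^1$ near $(\psi^1)^{-1}(0)$, which exists because every germ of symplectomorphism of $\R^{2n}$ extends to a compactly supported Hamiltonian diffeomorphism;
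\item a function $Q\in C_c^\infty(\R^{2n})$ equal to $\frac\pi2|z|^2$ near $0$.
\end{itemize}
Write $Q_x(z)=Q(z-x)$ and set
\[
K=\big(\chi\cdot(H-H^i)\circ\psi\big)*P*Q_0,\qquad
K^{j,x}=\big(\chi\cdot(H^j-H^i)\circ\psi\big)*P*Q_x.
\]
The Hamiltonian $(H_t-H^i_t)\circ\psi^t$ generates $(\psi^t)^{-1}\phi_H^t$. Hence, on a small ball $D$ and for large $j$ and small $|x|$,
\[
\phi^1_K(y)=-y,\qquad\phi^1_{K^{j,x}}(y)=2x-\phi^1_{H^j}(y).
\]
Also $\|K^{j,x}-K\|_*\to0$ as $j\to\infty$ and $x\to0$. Lemma~\ref{lem:conley} gives $y\in D$ with $|\theta_{K^{j,x}}(y)|\le C$ and $x-y=\frac12(\phi^1_{H^j}(y)-y)$.

It remains to compare rotations. The orbit $\phi^t_{H^j}(y)$ carries two symplectic frames: a parallel unitary one, and the image under $d\psi^t$ of the standard frame of $U$. The isotopy $\psi$ is fixed and the orbit has bounded speed. So the matrix relating the frames is bounded and Lipschitz in $t$, uniformly in $j$ and $y$. In the second frame, the linearized flow of $H^j$ is that of the first piece of $K^{j,x}$. The other two pieces have bounded rotation. By (R1), $\theta_{H^j}(y)-\theta_{K^{j,x}}(y)$ is bounded.
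\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conley}]
\textbf{Step 1. A uniform gap.} Let $E=H^{1/2}(S^1,\R^{2n})$, and consider the action functional
\[
\mathcal A_K(u)=\tfrac12\langle Lu,u\rangle-\int_0^1K_t(u(t))\,dt,
\]
where $L$ is the usual bounded self-adjoint Fredholm operator \cite[Ch.~3]{HZ}. This functional is $C^1$, and its critical points are the $1$-periodic orbits. Its gradient is $L-b_K$, where $b_K$ is continuous with relatively compact image. Consequently, every bounded sequence along which the gradient tends to zero has a convergent subsequence. Replacing $K$ by $K'$ changes the functional and its gradient by at most $C\|K-K'\|_*$.

Let $u_0$ be the orbit of $0$. Periodic orbits that are bounded in $E$, or that start in $D$, are bounded in $H^1$, uniformly for $\|K'-K\|_*\le1$. They are therefore precompact both in $E$ and in $C^0$. In particular $u_0$ is an isolated critical point of $\mathcal A_K$. Choose $s>0$ so that it is the only one with $\|u-u_0\|\le3s$.

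These compactness statements give $c,\epsilon>0$ such that the following hold whenever $K'$ is regular and $\|K'-K\|_*<\epsilon$.
\begin{enumerate}
\item[(i)] $\|\nabla\mathcal A_{K'}(u)\|\ge c$ for $s/2\le\|u-u_0\|\le3s$.
\item[(ii)] The critical points with $\|u-u_0\|\le3s$ are exactly the periodic orbits starting in $D$. Their actions lie within $cs/4$ of $\mathcal A_K(u_0)$.
\item[(iii)] The map $y\mapsto y-\phi^1_{K'}(y)$ has no zero on $\partial D$ and has degree one on $D$.
\end{enumerate}

Call such a $K'$ \emph{generic} if it is smooth and periodic in $t$ and its periodic orbits starting in $D$ are nondegenerate. Mollification and Sard's theorem show that generic Hamiltonians exist, and that each regular $K'$ in the $\epsilon$-ball is a limit of generic ones in $L^2([0,1],C^2)$. Under this convergence the flows and their differentials converge uniformly. It is therefore enough to prove the lemma for generic Hamiltonians.

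\medskip
\textbf{Step 2. Continuation.} Fix one generic $K^0$. Let $K^1$ be any other, and put $K^\lambda=(1-\lambda)K^0+\lambda K^1$. Each $K^\lambda$ satisfies (i) and (ii).

Split $E=Z\oplus Y$ orthogonally, where $Z$ consists of the trigonometric polynomials of degree at most $m$. For $m$ large, depending on $K^0$ and $K^1$, the reduction of \cite{AZ,CZ} gives the following. For each $z\in Z$ there is a unique $y_\lambda(z)\in Y$ such that $\nabla\mathcal A_{K^\lambda}(z+y_\lambda(z))$ lies in $Z$. The function $a_\lambda(z)=\mathcal A_{K^\lambda}(z+y_\lambda(z))$ is $C^2$, with
\[
\nabla a_\lambda(z)=\nabla\mathcal A_{K^\lambda}(z+y_\lambda(z))
\]
continuous in $(\lambda,z)$. Its critical points correspond to the periodic orbits. A nondegenerate orbit gives a nondegenerate critical point of Morse index $\frac12\dim Z\pm\mu_{CZ}$, the sign being fixed by conventions. Finally, $y_\lambda\to0$ uniformly as $m\to\infty$.

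Let $z_0$ be the projection of $u_0$ to $Z$. Take $m$ so large that $\|y_\lambda(z)\|+\|u_0-z_0\|\le s/2$. By (i), $|\nabla a_\lambda|\ge c$ on the shell $s\le|z-z_0|\le2s$. Consider a complete gradient line of $a_\lambda$ contained in the ball $W=\{|z-z_0|\le2s\}$. It accumulates on critical points at both ends, so by (ii) the function $a_\lambda$ varies along it by at most $cs/2$. Crossing the shell would change $a_\lambda$ by at least $cs$. Hence the line does not meet $\partial W$, and $W$ is an isolating neighborhood for every $\lambda$.

The Conley index of $W$ is therefore independent of $\lambda$ \cite{Co}. By (ii) and (iii), $a_0$ has an odd number of critical points in $W$. The index thus has odd Euler characteristic, so its homology is nonzero in some degree. By the Morse inequalities, $a_0$ and $a_1$ each have a critical point in $W$ whose Morse index is that degree. So $K^1$ has a periodic orbit starting in $D$ with the same Conley--Zehnder index as one of the finitely many such orbits of $K^0$. Property (R2) finishes the proof.
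\end{proof}

\section{The asymptotics of the Ruelle invariant}\label{sec:asymp}

We now prove Theorem~\ref{thm:asymp}. After concatenating $H$ with a smooth Hamiltonian and using \eqref{eq:defect}, we may assume that $\phi^1_H=\id$. Let $(H^j)$ be a $\cC$-regularization supported in $\Omega$, and abbreviate
\[
\phi_j^t=\phi^t_{H^j},\qquad A_j=A_{H^j},\qquad\theta_j=\theta_{H^j}.
\]

\subsection{A pointwise estimate}

For small $\rho$, let $\osc(A;p,\rho)$ be the supremum of $|A(p')-A(p)|$ over $d(p,p')\le\rho$. Here the fibers are compared by $\nabla$-parallel transport along the shortest geodesic. Put
\begin{align*}
\Lambda_j(x)&=\int_0^1|A_j(t,\phi_j^tx)|\,dt,\\
\delta_j(x,\rho)&=\int_0^1\osc\big(A_j(t,\cdot);\phi_j^tx,\rho\big)\,dt+\rho\int_0^1\|H_t^j\|_{C^2}\,dt.
\end{align*}

\begin{prop}\label{prop:point}
For large $j$ and $x\in\Omega$ there is $\rho\ge0$, tending to zero uniformly in $x$ as $j\to\infty$, with the following properties. Writing $\Lambda=\Lambda_j(x)$ and $\delta=\delta_j(x,\rho)$, we have
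\begin{align}
\rho&\le C\varepsilon_j\,e^{2(\Lambda+\delta)},\label{eq:rho}\\
|\theta_j(x)|&\le C\Big(1+\frac\Lambda T+e^{2T}\delta\Big)\qquad\text{for all }T\ge1.\label{eq:theta}
\end{align}
\end{prop}

\begin{proof}
Take $y$ from Proposition~\ref{prop:select} and consider the three curves
\[
a(t)=\phi_j^t(x),\qquad b(t)=\phi_j^t(y),\qquad c(t)=\phi_H^t(y).
\]
Let $\rho=\max_t\big(d(a(t),b(t))+d(b(t),c(t))\big)$. Since $\phi_j^t\to\phi_H^t$ uniformly and $\phi_H^1=\id$, both $d(x,y)$ and $\rho$ tend to zero uniformly.

The geodesics from $a(t)$ to $b(t)$ and from $b(t)$ to $c(t)$ lie in the ball of radius $\rho$ about $a(t)$. On this ball, the Levi-Civita derivative of $X_{H^j}$ has norm at most
\[
|A_j(t,a(t))|+\osc(A_j(t,\cdot);a(t),\rho)+C.
\]
Gronwall's inequality gives
\[
d(b(t),c(t))\le C\varepsilon_je^{\Lambda+\delta},\qquad d(a(t),b(t))\le Ce^{\Lambda+\delta}d(x,y).
\]
As $c(1)=y$, we have $d(x,y)\le C\,d(b(1),c(1))$. This proves \eqref{eq:rho}.

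Choose parallel unitary frames along $a$ and $b$ that are related at time zero by transport along the shortest geodesic. The geodesics from $a(t)$ to $b(t)$ sweep out area $O(\rho)$, because both curves have bounded speed. The curvature of $\nabla$ is bounded near $\Omega$, so the frames remain related in this way up to an error $O(\rho)$. In these frames, the coefficient matrices of the two linearized flows thus differ by at most $C\delta$ in $L^1$. Since $|\theta_j(y)|\le C$, Lemma~\ref{lem:stab} gives \eqref{eq:theta}.
\end{proof}

\subsection{The Besov classes}

\begin{proof}[Proof of Theorem~\ref{thm:asymp} for $\cB_q$]
By \eqref{eq:B}, $\varepsilon_j\le C2^{-j}$. Take $\rho$ from Proposition~\ref{prop:point}, and let $N\ge0$ be the least number with $\rho\le2^{N-j}$. Estimating each increment $h^i$ separately and applying H\"older's inequality, we get
\[
\delta\le C\sup_t\sum_{i\le j}\beta_i(t)\min(1,2^i\rho)\le C(1+N)^{1-1/q}.
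\]
On the other hand, \eqref{eq:rho} gives $N\le C(1+\Lambda+\delta)$. Since $q<\infty$, the term $\delta$ can be absorbed into the left side. Thus $1+N\le C(1+\Lambda)$, and \eqref{eq:theta} becomes
\begin{equation}\label{eq:besov}
|\theta_j(x)|\le C\Big(1+\frac{\Lambda_j(x)}T+e^{2T}\big(1+\Lambda_j(x)\big)^{1-1/q}\Big).
\end{equation}

We next bound the integral of $\Lambda_j$. For $i\le l$ and fixed $t$, one integration by parts yields
\[
|\langle A_{h^i},A_{h^l}\rangle_{L^2}|\le C\|h^i_t\|_{C^3}\|h^l_t\|_{C^1}\le C2^{i-l}\beta_i(t)\beta_l(t).
\]
Hence $\|A_j(t,\cdot)\|_{L^2}^2\le C\sum_{i\le j}\beta_i(t)^2\le Cj^{2\gamma}$. As $\phi_j^t$ preserves volume, $\int_\Omega\Lambda_j\le Cj^\gamma$.

Take $T=\frac\gamma{4q}\log j$ in \eqref{eq:besov}, integrate over $\Omega$, and use Jensen's inequality. For large $j$,
\[
|\Ru(H^j)|\le C\Big(1+\frac{j^\gamma}{\log j}+j^{\gamma/(2q)}\,j^{\gamma(1-1/q)}\Big)\le C\frac{j^\gamma}{\log j}.
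\]
Averaging over $k<j\le2k$ gives the theorem.
\end{proof}

\subsection{The almost Lipschitz classes}

Here a single scale can behave badly, and the average over $j$ is essential.

\begin{proof}[Proof of Theorem~\ref{thm:asymp} for $\cL_\ell$ and $\cL$]
Let $\ell$ be a gauge for the regularization. Fix a large $k$, put $L=\ell(2k)$, and let $k<j\le2k$. By \eqref{eq:L1}, $\Lambda+\delta\le CL$. So \eqref{eq:rho} gives
\[
\rho\le\rho_j:=2^{-j}e^{C_1L}
\]
for some constant $C_1$, and $\rho_j$ is small. Put $D_j(x)=\delta_j(x,\rho_j)$. Taking $T=L$ in \eqref{eq:theta}, we obtain
\begin{equation}\label{eq:lip}
|\theta_j(x)|\le C\big(1+e^{2L}D_j(x)\big).
\end{equation}

Let $f=H_t^j$. In charts,
\[
\osc(A_j(t,\cdot);p,\rho_j)\le C\rho_j\Big(L+\sup_{d(p,p')\le\rho_j}|\partial^3f(p')|\Big).
\]
The Sobolev inequality on a ball of radius $2^{-j}$ reads
\[
|\partial^3f(p')|^2\le C2^{2nj}\sum_{m=3}^{n+4}4^{(3-m)j}\int_{B(p',2^{-j})}|\partial^mf|^2.
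\]
Take the supremum over $p'$ and integrate over $p$. By Fubini's theorem, and because $\phi_j^t$ preserves volume,
\[
\int_\Omega D_j^2\le C\rho_j^2L^2+C(2^j\rho_j)^{2n+2}\sum_{m=3}^{n+4}\int_0^14^{(2-m)j}\|H_t^j\|^2_{W^{m,2}}\,dt.
\]
Summing over $j$ and using \eqref{eq:L2}, we find
\[
\sum_{k<j\le2k}\int_\Omega D_j^2\le e^{CL}.
\]
Now \eqref{eq:lip} and the Cauchy--Schwarz inequality give $|\Ru_k(H)|\le C(1+e^{CL}k^{-1/2})$. This is bounded, since $L=o(\log k)$.
\end{proof}

\section{Non-simplicity}\label{sec:nonsimple}

In this section we prove Theorem~\ref{thm:main}. We first turn the sequence $\Ru_k$ into a homomorphism, and then construct elements on which it does not vanish.

\subsection{A homomorphism from the asymptotics}

Let $V$ be the quotient of $\R^\N$ by the subspace of sequences that are $O(e_k)$. This subspace contains the bounded sequences.

\begin{prop}\label{prop:hom}
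The rule $\phi^1_H\mapsto(\Ru_k(H))_k$ defines a homomorphism $S:\Ham_\cC(M,\omega)\to V$ that vanishes on $\Ham_{\mathrm c}(M,\omega)$.
\end{prop}

\begin{proof}
For a Hamiltonian $H$ with a chosen $\cC$-regularization, let $[H]\in V$ be the class of $(\Ru_k(H))_k$. By \eqref{eq:defect}, $[H*F]=[H]+[F]$. Suppose that $\phi_H^1=\phi_F^1$. Then $H*\bar F$ and $F*\bar F$ both have time-one map $\id$. Theorem~\ref{thm:asymp} gives $[H]+[\bar F]=0=[F]+[\bar F]$, so $[H]=[F]$. Thus $S$ is well defined and is a homomorphism. A smooth Hamiltonian has a constant regularization, so its class is zero.
\end{proof}

\subsection{Quickly shearing Hamiltonians}

A shear has bounded rotation, however strong it is. We will accumulate rotation by applying strong shears in three directions in cyclic order.

For $i\ge1$ and $s\in\R$, let $\Sigma_i(s)$ be the shear of $\R^2$ with matrix $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ in the positive orthonormal basis whose first vector has angle $i\pi/3$. We regard it as the path $t\mapsto\Sigma_i(ts)$.

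\begin{lem}\label{lem:shear}
For all real $s_1,\dots,s_m$,
\[
\Big|\theta\big(\Sigma_m(s_m)\cdots\Sigma_1(s_1)\big)-\frac{m\pi}3+\pi\,\#\{i:s_i>0\}\Big|\le C\big(1+\#\{i:|s_i|<10\}\big).
\]
\end{lem}

\begin{proof}
By (R1), we may cut the product at the factors with $|s_i|<10$. So assume that all $|s_i|\ge10$. In dimension two, $\theta$ differs by a bounded amount from the angle through which any given line turns.

Suppose that before step $i$ a line lies within $\pi/12$ of the direction $(i-1)\pi/3$, modulo $\pi$. Its angle $\alpha\in(0,\pi)$ from the fixed line of $\Sigma_i$ is then within $\pi/12$ of $2\pi/3$, so $|\cot\alpha|\le1$. The shear adds $s_i$ to $\cot\alpha$. The new angle is therefore within $\pi/12$ of $0$ if $s_i>0$, and within $\pi/12$ of $\pi$ if $s_i<0$. Thus the assumption holds again before step $i+1$. The multiple of $\pi/3$ nearest to the lifted angle has changed by $-2\pi/3$ in the first case and by $\pi/3$ in the second. Start with the horizontal line and sum these changes.
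\end{proof}

We now choose the profiles of the shears. For even $k$, set
\begin{align*}
g_k(v)&=\cos(2^kv),& a_k&=\ell(k)&&\text{for }\cL_\ell,\\
g_k(v)&=\sqrt{2/k}\sum_{k/2<j\le k}\cos(2^jv),& a_k&=k^\gamma&&\text{for }\cB_q.
\end{align*}
For $\cL$, use the first line with any gauge. In every case $a_k/e_k\to\infty$. Let $f_k$ be the trigonometric polynomial of mean zero with $f_k''=g_k$. Then $a_k\|f_k\|_{C^1}\to0$.

Over a period, $g_k$ has mean square $\frac12$, and its distribution converges to a symmetric law $\nu$ without atoms. In the first case this is the arcsine law. In the second it is a Gaussian, by the central limit theorem for lacunary series \cite{SaZ}. The periods tend to zero. Hence, for a nonzero linear form $u$, the distribution of $g_k\circ u$ on any fixed ball also converges to $\nu$.

Write the coordinates on the Darboux ball $B$ as $(z_1,\dots,z_n)\in\mathbb C^n$. Let $u_i$ be a unit real linear form in $z_1$ that vanishes on the line of angle $i\pi/3$. Given a cutoff $\chi\in C_c^\infty(B)$ and numbers $\kappa,\tau>0$, divide $[0,1]$ into $m=\lfloor\kappa\tau a_k\rfloor$ equal intervals, and define
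\[
F_{k,\tau}=\tau a_k\,\chi\cdot(f_k\circ u_i)\qquad\text{on the $i$-th interval}.
\]

\begin{prop}\label{prop:block}
There are $\chi$ and $\kappa,c>0$ such that, for each $\tau\in(0,1]$ and all sufficiently large even $k$,
\[
\Ru(F_{k,\tau})\le-c\,\tau a_k.
\]
\end{prop}

\begin{proof}
Let $0\le\chi\le1$, with $\chi=1$ near a closed ball $B'\subset B$, and write $F=F_{k,\tau}$. In this proof the constants $C$ do not depend on $\chi,\kappa,\tau$, and $o(\cdot)$ refers to $k\to\infty$ with these data fixed.

The vector field of $F$ tends uniformly to zero. For large $k$, the orbit of each $x\in B'$ therefore stays where $\chi=1$. Its linearized flow is $\Sigma_m(s_m)\cdots\Sigma_1(s_1)$ in the $z_1$-plane and the identity in the other coordinates. Here
\[
s_i=\pm\frac{\tau a_k}m\,g_k\big(u_i(\phi_F^{(i-1)/m}x)\big),
\]
with a sign fixed by conventions. The maps $\phi_F^t$ preserve volume, and the symmetric difference of $\phi_F^t(B')$ and $B'$ has volume $o(1)$. So, uniformly in $i$, the proportion of $x\in B'$ with $s_i>0$ is $\frac12+o(1)$. The proportion with $|s_i|<10$ is at most $\nu([-10\kappa,10\kappa])+o(1)$. Integrating Lemma~\ref{lem:shear} gives
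\[
\int_{B'}\theta_F\le m\,\vol(B')\Big(-\frac\pi6+C\nu([-10\kappa,10\kappa])+o(1)\Big).
\]
No independence between the $s_i$ is needed. Choose $\kappa$ so that the middle term in the parentheses is at most $\pi/12$.

For the remaining points, note that $\|A_F(t,\cdot)\|_{L^2}\le C\tau a_k+o(1)$. The first bound of Lemma~\ref{lem:stab} and the Cauchy--Schwarz inequality give
\[
\int_{B\setminus B'}|\theta_F|\le C+C\tau a_k\,\vol(B\setminus B')^{1/2}+o(1).
\]
It now suffices to choose $B'$ so that $\vol(B\setminus B')^{1/2}$ is small compared with $\kappa$.
\end{proof}

\subsection{The surjection to $\R$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose even integers $k_1,k_2,\dots$ inductively, with $k_{p+1}>4k_p$. Put $F_p=F_{k_p,2^{-p}}$ and $w_p=-\Ru(F_p)$. By Proposition~\ref{prop:block}, and because $a_k/e_k\to\infty$, we can arrange that
\begin{equation}\label{eq:w}
w_p\ge p\,(e_{k_p}+p+w_1+\dots+w_{p-1}).
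\end{equation}

Fix $s\in[0,1]$. The function $\lambda\mapsto\Ru(\lambda F_p)$ is continuous, so there is $\lambda_p\in[0,1]$ with $\Ru(\lambda_pF_p)=-sw_p$. Let $H$ be the Hamiltonian that runs $\lambda_pF_p$ at speed $2^p$ during $[1-2^{1-p},1-2^{-p})$, for each $p\ge1$. At each time in this interval,
\[
H_t=\lambda_pa_{k_p}\,\chi\cdot(f_{k_p}\circ u_i)\qquad\text{for some }i.
\]
Define $H^j$ by deleting from $f_{k_p}$ the cosines of frequency greater than $2^j$. It is regular, since only finitely many of the $F_p$ contribute.

We check that $(H^j)$ is a $\cC$-regularization. For $\cB_q$, condition \eqref{eq:B} holds with $\beta_j(t)=Ck_p^{-1/q}$ when $k_p/2<j\le k_p$, and $\beta_j(t)=0$ otherwise. For $\cL_\ell$, we have $\|H_t\|_{C^m}\le C_m2^{(m-2)k_p}\ell(k_p)$, while $H_t^j$ equals $0$ for $j<k_p$ and $H_t$ for $j\ge k_p$. Since $\ell(j)$ is non-decreasing and $2^{-j}\ell(j)$ is non-increasing, \eqref{eq:L1} and \eqref{eq:L2} follow. By Lemma~\ref{lem:reg}, $H\in\cC$.

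If $k_p<j\le2k_p$, then $H^j$ runs $\lambda_1F_1,\dots,\lambda_pF_p$ and then stops. By \eqref{eq:defect},
\[
\Ru_{k_p}(H)=-s(w_1+\dots+w_p)+O(p).
\]
Hence $-\Ru_{k_p}(H)/w_p\to s$, by \eqref{eq:w}. For $s>0$ this shows that $S(\phi_H^1)\ne0$, so $\phi^1_H$ is not a product of commutators in $\Ham_\cC(M,\omega)$.

Finally, extend the limit of convergent sequences to a linear functional $\mathrm{LIM}:\R^\N\to\R$. By \eqref{eq:w}, the functional
\[
(r_k)_k\longmapsto\mathrm{LIM}_p\,(-r_{k_p}/w_p)
\]
vanishes on sequences that are $O(e_k)$, so it descends to $V$. Its composition with $S$ is a homomorphism $\Ham_\cC(M,\omega)\to\R$ that vanishes on $\Ham_{\mathrm c}(M,\omega)$. The image is a subgroup containing $[0,1]$, and is therefore all of $\R$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AZ} H. Amann and E. Zehnder, \emph{Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations}, Ann. Scuola Norm. Sup. Pisa 7 (1980).
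\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.
\bibitem{Ba} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. 53 (1978).
\bibitem{BG} J. Barge and \'E. Ghys, \emph{Cocycles d'Euler et de Maslov}, Math. Ann. 294 (1992).
\bibitem{Co} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series 38, AMS, 1978.
\bibitem{CZ} C. Conley and E. Zehnder, \emph{Morse-type index theory for flows and periodic solutions for Hamiltonian equations}, Comm. Pure Appl. Math. 37 (1984).
\bibitem{CS} W. Craig and B. Simon, \emph{Log H\"older continuity of the integrated density of states for stochastic Jacobi matrices}, Comm. Math. Phys. 90 (1983).
\bibitem{CGHS} D. Cristofaro-Gardiner, V. Humili\`ere and S. Seyfaddini, \emph{Proof of the simplicity conjecture}, Ann. of Math. 199 (2024).
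\bibitem{CGHMSS1} D. Cristofaro-Gardiner, V. Humili\`ere, C. Y. Mak, S. Seyfaddini and I. Smith, \emph{Quantitative Heegaard Floer cohomology and the Calabi invariant}, Forum Math. Pi 10 (2022).
\bibitem{CGHMSS2} D. Cristofaro-Gardiner, V. Humili\`ere, C. Y. Mak, S. Seyfaddini and I. Smith, \emph{Subleading asymptotics of link spectral invariants and homeomorphism groups of surfaces}, arXiv:2206.10749.
\bibitem{Do} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985).
\bibitem{Fa} A. Fathi, \emph{Structure of the group of homeomorphisms preserving a good measure on a compact manifold}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).
\bibitem{Gi} V. L. Ginzburg, \emph{The Conley conjecture}, Ann. of Math. 172 (2010).
\bibitem{HZ} H. Hofer and E. Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.
\bibitem{OM} Y.-G. Oh and S. M\"uller, \emph{The group of Hamiltonian homeomorphisms and $C^0$-symplectic topology}, J. Symplectic Geom. 5 (2007).
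\bibitem{Ru} D. Ruelle, \emph{Rotation numbers for diffeomorphisms and flows}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985).
\bibitem{SZ} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992).
\bibitem{SaZ} R. Salem and A. Zygmund, \emph{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. USA 33 (1947).
\bibitem{Tr} H. Triebel, \emph{Theory of function spaces II}, Birkh\"auser, 1992.
\end{thebibliography}}

\end{document}
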